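\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}^{2n+1}}
\newcommand{\DH}{\Delta_{\mathbb{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf A short proof of density and multiplicity\\ for the CR Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Wang and Zhang showed that a bounded function on the CR sphere $\Sp$, continuous and positive near some point, has a small $C^0$ perturbation near that point for which the prescribed Webster scalar curvature equation has as many multi-bump solutions as one wishes. We give a short proof. An explicit formula provides a nondegenerate solution with almost constant curvature, and the contraction principle glues copies of it. No blow up analysis, minimax argument or finite dimensional reduction is needed. The proof also shows that a single perturbation can carry infinitely many solutions with each number of bumps.
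\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and earlier work}

Nirenberg's problem asks which functions on the round sphere are scalar curvatures of conformal metrics. Its CR counterpart is posed on the unit sphere $\Sp\subset\mathbb{C}^{n+1}$, $n\ge1$, with the standard contact form $\theta_0$. The form $v^{2/n}\theta_0$ has Webster scalar curvature $\bar R$ exactly when
\begin{equation}\label{eq:sphere}
L_{\theta_0}v:=-\Delta_{\theta_0}v+\frac{n^2}{4}v=\frac{n}{2(n+1)}\,\bar R\,v^{p},\qquad v>0\quad\text{on }\Sp,
\end{equation}
where $p=1+2/n$. The study of this equation goes back to Jerison and Lee \cite{JL87,JL88}. It can be solved only if $\bar R$ is positive somewhere, and there are further obstructions of Kazdan--Warner type \cite{Cheng}. For sufficient conditions, see the perturbation result of Malchiodi and Uguzzoni \cite{MU}, the recent compactness and degree theory of Qiang, Tang and Wang \cite{QTW1,QTW2}, and the references there.

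On the round sphere, Y.\,Y.~Li \cite{Li93a,Li93b,Li95} found that a small local $C^0$ change of the curvature removes all such obstructions and creates many multi-bump solutions. A fractional version appears in \cite{TWZhou}, and the CR version is due to Tang, Wang and Zhang \cite{TWZ}. Their proof, the only earlier one we know, follows Li's scheme. Subcritical solutions are built by the variational gluing method of S\'er\'e \cite{Sere} and Coti Zelati--Rabinowitz \cite{CR}, and the blow up analysis of Prajapat and Ramaswamy \cite{PR} is then used to reach the critical exponent. The purpose of this paper is to replace all of this by a direct argument.

We work mostly on the Heisenberg group $\Hn=\mathbb{C}^n\times\mathbb{R}$, with points $\xi=(z,t)$, $z=x+\ii y$, and with
\[
(z,t)\circ(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\overline{z'}),\qquad
\delta_\lam(z,t)=(\lam z,\lam^2t).
\]
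The distance is $d(\xi,a)=|a^{-1}\circ\xi|$, where $|\xi|=(|z|^4+t^2)^{1/4}$. Put $X_j=\partial_{x_j}+2y_j\partial_t$, $Y_j=\partial_{y_j}-2x_j\partial_t$ and $\DH=\sum_j(X_j^2+Y_j^2)$. Let $E$ be the completion of $C_c^\infty(\Hn)$ in the norm $\|u\|^2=\int\sum_j(|X_ju|^2+|Y_ju|^2)$. The Jerison--Lee bubbles
\[
w(z,t)=(2n)^n\big((1+|z|^2)^2+t^2\big)^{-n/2},\qquad
w_{a,\lam}(\xi)=\lam^n w\big(\delta_\lam(a^{-1}\circ\xi)\big)
\]
solve $-\DH u=u^p$.

The perturbation will take place near a point $q_0\in\Sp$. After a unitary rotation we may take $q_0=(0,\dots,0,-1)$. The Cayley transform\footnote{The sign of $t$ is that of \cite{QTW2}, and is opposite to the one in \cite{BFM,TWZ}. With this sign the components of $\cC$ are annihilated by $X_j+\ii Y_j$.}
\[
\cC:\Hn\to\Sp\setminus\{q_0\},\qquad
\cC(z,t)=\Big(\frac{2z}{1+|z|^2-\ii t},\ \frac{1-|z|^2+\ii t}{1+|z|^2-\ii t}\Big)
\]
places $q_0$ at infinity. The substitution
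\begin{equation}\label{eq:subst}
u=\Big(\frac{2}{n(n+1)}\Big)^{n/2}\,w\cdot(v\circ\cC),\qquad R=\bar R\circ\cC
\end{equation}
turns \eqref{eq:sphere} into
\begin{equation}\label{eq:heis}
-\DH u=Ru^p,\qquad u>0\quad\text{in }\Hn.
\end{equation}

\subsection{Main results}

Since $\bar R$ will only be bounded, a \emph{positive solution} of \eqref{eq:sphere} means a weak solution in the Folland--Stein space $S_1^2(\Sp)$ that is continuous and positive at every point of $\Sp$.

\begin{defn}\label{def:bumps}
Let $\eta>0$. A positive solution $v$ has \emph{$s$ bumps with accuracy $\eta$} if the following holds for $u$ and $R$ in \eqref{eq:subst}. There are unit balls $B_1(a_1),\dots,B_1(a_s)\subset\Hn$, at mutual distance at least $1$, on which $R$ is continuous and positive, and there are numbers $\alpha_i,\lam_i$ such that
\[
\lam_i>\eta^{-1},\qquad |\alpha_i-R(a_i)^{-n/2}|<\eta,\qquad
\Big\|u-\sum_{i=1}^s\alpha_iw_{a_i,\lam_i}\Big\|<\eta.
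\]
\end{defn}

In the notation of \cite{TWZ}, such a $u$ lies in $V(s,\eta,B_1(a_1),\dots,B_1(a_s),R)$. For $\eta=\eps$, this is the meaning of ``$s$ bumps'' in the proof of \cite[Theorem 1.1]{TWZ}. The next statement is that theorem, with the additions that the perturbation is smooth and that $s=1$ is allowed.

\begin{thm}\label{thm:1}
Let $\bar R\in L^\infty(\Sp)$ be continuous in a geodesic ball $B(q_0,\tilde\eps)$, with $\bar R(q_0)>0$. Let $\eps\in(0,\tilde\eps)$, and let $k\ge1$ and $m\ge2$ be integers. Then there is $\bar R_{\eps,k,m}\in L^\infty(\Sp)$ with
\[
\bar R_{\eps,k,m}-\bar R\in C_c^\infty(B(q_0,\eps)),\qquad
\|\bar R_{\eps,k,m}-\bar R\|_{C^0(\Sp)}<\eps,
\]
such that for each $1\le s\le m$, equation \eqref{eq:sphere} with curvature $\bar R_{\eps,k,m}$ has at least $k$ positive solutions having $s$ bumps with accuracy $\eps$.
\end{thm}

The density statement \cite[Corollary 1.1]{TWZ} follows.

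\begin{cor}\label{cor:1}
Every continuous function on $\Sp$ that is positive somewhere is a uniform limit of Webster scalar curvatures of smooth contact forms conformal to $\theta_0$.
\end{cor}

If the perturbation is only asked to be continuous, as in \cite{TWZ}, it can be chosen independently of $k$ and $m$.

\begin{thm}\label{thm:2}
Let $\bar R$, $q_0$ and $\eps$ be as in Theorem \ref{thm:1}. There is $\bar R_\eps\in L^\infty(\Sp)$ with
\[
\bar R_\eps-\bar R\in C_c^0(B(q_0,\eps)),\qquad \|\bar R_\eps-\bar R\|_{C^0(\Sp)}<\eps,
\]
such that for every $s\ge1$ and $\eta>0$, equation \eqref{eq:sphere} with curvature $\bar R_\eps$ has infinitely many positive solutions having $s$ bumps with accuracy $\eta$.
\end{thm}

The paper \cite{TWZ} also contains two separate theorems on \eqref{eq:heis} with a fixed periodic $R$. We do not treat those here.

\subsection{Plan of the paper and remarks on the proof}

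The bubbles are degenerate solutions, and this is what makes them hard to glue. In Theorem \ref{thm:1}, however, the curvature is ours to choose. So we choose the solution first, namely
\[
v=1+\tau\operatorname{Im}(\zeta_1^2+\dots+\zeta_{n+1}^2),\qquad \zeta\in\Sp,
\]
and read off its curvature from \eqref{eq:sphere}. For small $\tau>0$ this solution is nondegenerate. We then insert a copy of its curvature profile far out in $\Hn$. Each nondegenerate solution already present survives in two versions, one with the new bump and one without. Starting from $u=0$, after $N$ insertions we have one solution for each subset of $\{1,\dots,N\}$.

The two underlying ideas are not new. Perturbing a conformal factor to make the linearized curvature operator invertible is due to Kazdan and Warner \cite{KW}; see \cite{JP} for a recent use of generic nondegeneracy in the Nirenberg problem. Gluing distant nondegenerate solutions by a contraction argument is the method of Angenent's shadowing lemma \cite{Ang}. Summing infinitely many small perturbations, as we do for Theorem \ref{thm:2}, is also a familiar way to produce noncompact families of solutions; see for example Leung \cite{Leung}. Our contribution is the explicit nondegenerate solution, and the observation that with it these ideas prove Theorem \ref{thm:1} without any estimate of bubble interactions.

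Section \ref{sec:pre} lists the standard facts we quote and sets up the equation as a zero finding problem. The nondegenerate solution is constructed in Section \ref{sec:model}. Section \ref{sec:glue} contains the gluing step and the proofs of the main results. No result of \cite{TWZ} is used.

\subsection*{Notation}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the inner product of $E$, and $\|\cdot\|_r$ is the norm of $L^r(\Hn)$. Integrals without a domain are over $\Hn$. We write $u_\pm=\max(\pm u,0)$.
\item $(T_au)(\xi)=u(a^{-1}\circ\xi)$. The map $T_a$ is an isometry of $E$ and of every $L^r(\Hn)$.
\item $\mathcal{A}$ is the set of functions $\bar h\circ\cC$ with $\bar h\in C^\infty(\Sp)$ and $\bar h(q_0)=0$. They tend to $0$ at infinity.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Standard facts}

Put $\cL=4n^{-2}L_{\theta_0}$, so that $\cL1=1$. We use the following four facts.

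\medskip\noindent\textbf{(F1) Embeddings} \cite{FS}, \cite[Section 5]{JL87}. The embedding $E\subset L^{p+1}(\Hn)$ is continuous, and $E\subset L^2_{\rm loc}(\Hn)$ is compact.

\medskip\noindent\textbf{(F2) Cayley transform} \cite[Section 1]{BFM}. For $\phi\in C^\infty(\Sp)$ put $\widehat\phi=w\cdot(\phi\circ\cC)$. Then
\[
-\DH\widehat\phi=w^p\cdot(\cL\phi)\circ\cC,\qquad
\int w^{p+1}\cdot(\phi\circ\cC)=\int_{\Sp}\phi\dd\sigma,
\]
where $\sigma$ is a constant multiple of surface measure. Translations and dilations of $\Hn$, conjugated by $\cC$, extend to diffeomorphisms of $\Sp$ fixing $q_0$. In particular they preserve $\mathcal{A}$.

Give $S_1^2(\Sp)$ the norm $(\int_{\Sp}\phi\cL\phi\dd\sigma)^{1/2}$. Smooth functions vanishing near $q_0$ are dense in it, since cutting off a smooth function at scale $r$ costs energy $O(r^{2n})$. Hence $\phi\mapsto\widehat\phi$ is an isometry of $S_1^2(\Sp)$ onto $E$, and weak solutions in $E$ correspond to weak solutions on the whole sphere.

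\medskip\noindent\textbf{(F3) Spectrum} \cite{Fol}, \cite[Section 1]{BFM}. The space $L^2(\Sp)$ is the orthogonal sum of the finite dimensional spaces $\mathcal{H}_{i,j}$ of harmonic polynomials of bidegree $(i,j)$ in $(\zeta,\bar\zeta)$. On $\mathcal{H}_{i,j}$, the operator $\cL$ is multiplication by $(1+2i/n)(1+2j/n)$.

Thus $p$ is an isolated point of the spectrum of $\cL$. Its real eigenspace $\cN$ consists of the real linear functions on $\mathbb{C}^{n+1}$.

\medskip\noindent\textbf{(F4) Regularity} \cite[Section 5]{JL87}. Let $0\le v\in L^{p+1}(\Sp)$ be a distributional solution of $-\Delta_{\theta_0}v+gv=0$, with $g\in L^{n+1}$. Then $v\in L^r$ for all $r<\infty$. If $g\in L^r$ for some $r>n+1$, then $v$ is H\"older continuous. If $g\in L^\infty$, then $v$ satisfies a Harnack inequality, so $v>0$ everywhere or $v\equiv0$. Finally, positive solutions of \eqref{eq:sphere} are smooth when $\bar R$ is smooth.

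\subsection{The functional setting}

By (F1), the formula $\langle Gg,\phi\rangle=\int g\phi$ defines a bounded operator $G:L^{(p+1)/p}(\Hn)\to E$. It commutes with every $T_a$. For $R\in L^\infty(\Hn)$ and $V\in L^{n+1}(\Hn)$, define maps from $E$ to $E$ by
\[
F_R(u)=u-G(Ru_+^p),\qquad A_V\phi=pG(V\phi).
\]
Note that $n+1=(p+1)/(p-1)$.

\begin{lem}\label{lem:F}
\begin{itemize}
\item[(i)] $\|A_V\|\le C(n)\|V\|_{n+1}$, and $A_V$ is compact.
\item[(ii)] For $0<r\le p$, the map $u\mapsto u_+^r$ from $L^{p+1}$ to $L^{(p+1)/r}$ is uniformly continuous on bounded sets.
\item[(iii)] $F_R$ is $C^1$, with $F_R'(u)=I-A_{Ru_+^{p-1}}$. On each bounded subset of $E$, the derivative $F_R'$ has a modulus of continuity that depends on $R$ only through a bound for $\|R\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The bound in (i) is H\"older's inequality. If $V$ is continuous with compact support, then $\|A_V\phi\|\le C_V\|\phi\|_{L^2(\operatorname{supp}V)}$, so $A_V$ is compact by (F1). Such $V$ are dense in $L^{n+1}$, which proves (i).

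For real $a,b$, the quantity $|a_+^r-b_+^r|$ is at most $|a-b|^r$ if $r\le1$, and at most $r(|a|+|b|)^{r-1}|a-b|$ if $r>1$. With H\"older's inequality this gives (ii). Part (iii) follows from (i), from (ii) with $r=p-1$, and from the identity $(u+\phi)_+^p-u_+^p=p\int_0^1(u+\vartheta\phi)_+^{p-1}\phi\dd\vartheta$.
\end{proof}

A zero $u$ of $F_R$ is called \emph{nondegenerate} if $F_R'(u)$ is invertible. By the Fredholm alternative, it is enough that $F_R'(u)$ be injective. Since $F_R'(0)=I$, \emph{the function $0$ is a nondegenerate zero of every $F_R$}.

\begin{lem}\label{lem:pos}
Let $\bar R\in L^\infty(\Sp)$ and $R=\bar R\circ\cC$. If $F_R(u)=0$ and $u\neq0$, then the function $v$ defined by \eqref{eq:subst} is a positive solution of \eqref{eq:sphere}.
\end{lem}

\begin{proof}
We have $0=\langle F_R(u),u_-\rangle=-\|u_-\|^2$, so $u\ge0$. By (F2), $v\in S_1^2(\Sp)$ is a nonnegative weak solution of $-\Delta_{\theta_0}v+gv=0$, where
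\[
g=\frac{n^2}{4}-\frac{n}{2(n+1)}\bar Rv^{p-1}\in L^{n+1}(\Sp).
\]
Now (F4) shows in turn that $g\in L^r$ for all finite $r$, that $v$ is continuous and hence $g$ is bounded, and that $v>0$.
\end{proof}

\section{Construction of a nondegenerate solution with one bump}\label{sec:model}

\begin{prop}\label{prop:model}
For any $\rho,\lam,\gamma>0$ there are $h\in\mathcal{A}$ and a nondegenerate zero $U$ of $F_{\rho+h}$ such that
\[
\|h\|_\infty<\gamma,\qquad \|U-\rho^{-n/2}w_{0,\lam}\|<\gamma.
\]
\end{prop}

\begin{proof}
If $U$ is a nondegenerate zero of $F_K$, then $\rho^{-n/2}\lam^nU\circ\delta_\lam$ is a nondegenerate zero of $F_{\rho K\circ\delta_\lam}$. Since $\gamma$ is arbitrary, we may therefore assume $\rho=\lam=1$.

Write $\zeta_j=\mu_j+\ii\nu_j$ and let
\[
f=\operatorname{Im}\sum_{j=1}^{n+1}\zeta_j^2=2\sum_{j=1}^{n+1}\mu_j\nu_j.
\]
Then $|f|\le1$ and $f(q_0)=0$. Since $f\in\mathcal{H}_{2,0}\oplus\mathcal{H}_{0,2}$, we have $\cL f=(1+4/n)f$. For $0<\tau<1/2$ set
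\[
v_\tau=1+\tau f,\qquad
\bar K_\tau=\frac{\cL v_\tau}{v_\tau^p}=\frac{1+(1+4/n)\tau f}{(1+\tau f)^p}.
\]
Put $h_\tau=\bar K_\tau\circ\cC-1\in\mathcal{A}$ and $U_\tau=\widehat{v_\tau}$. By (F2), $U_\tau$ is a zero of $F_{1+h_\tau}$. As $\tau\to0$, we have $h_\tau\to0$ uniformly and $U_\tau\to w$ in $E$. It remains to show that $U_\tau$ is nondegenerate for small $\tau$.

Suppose that $U_\tau$ is degenerate along a sequence $\tau\to0$. By (F2), there are $\phi_\tau\in S_1^2(\Sp)$ with $\|\phi_\tau\|_{L^2}=1$ and $\cL\phi_\tau=p\bar K_\tau v_\tau^{p-1}\phi_\tau$. This equation reads
\begin{equation}\label{eq:lin}
(\cL-p)\phi_\tau=\frac{4p\tau}{n}\,\frac{f}{1+\tau f}\,\phi_\tau .
\end{equation}
The right side is $O(\tau)$ in $L^2$. By (F3), so is the component of $\phi_\tau$ orthogonal to $\cN$. Hence a subsequence converges in $L^2$ to some nonzero $\phi=\sum_j(b_j\mu_j+c_j\nu_j)\in\cN$.

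Test \eqref{eq:lin} with $\psi=\sum_j(c_j\mu_j+b_j\nu_j)\in\cN$. The left side gives $0$. Dividing by $4p\tau/n$ and letting $\tau\to0$, we obtain
\[
0=\int_{\Sp}f\phi\psi\dd\sigma=2\sum_{j=1}^{n+1}(b_j^2+c_j^2)\int_{\Sp}\mu_j^2\nu_j^2\dd\sigma>0,
\]
because every other monomial in $f\phi\psi$ is odd in some coordinate. This contradiction completes the proof.
\end{proof}

\section{Gluing and proofs of the main theorems}\label{sec:glue}

\subsection{Adding one bump}

\begin{prop}\label{prop:glue}
Let $|b_l|\to\infty$ in $\Hn$, and write $T_l=T_{b_l}$. Let $(P_l)$ be a bounded sequence in $L^\infty(\Hn)$ such that
\[
P_l\to R\quad\text{and}\quad T_l^{-1}P_l\to K\quad\text{almost everywhere}.
\]
Let $u$ and $U$ be nondegenerate zeros of $F_R$ and $F_K$, respectively. Then for large $l$, the map $F_{P_l}$ has a nondegenerate zero $u_l$ with $\|u_l-u-T_lU\|\to0$.
\end{prop}

\begin{proof}
Put $W_l=u+T_lU$.

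\medskip\noindent\textbf{Step 1} (The nonlinear terms split). For $r=p$ and $r=p-1$, we claim that
\begin{equation}\label{eq:split}
P_l\,(u+T_lU)_+^r-Ru_+^r-T_l(KU_+^r)\to0\quad\text{in }L^{(p+1)/r}.
\end{equation}
In fact this holds for arbitrary $u,U\in L^{p+1}$. By Lemma \ref{lem:F}(ii), the left side depends continuously on $(u,U)$, uniformly in $l$. So we may assume that $u$ and $U$ have compact support. For large $l$, the supports of $u$ and $T_lU$ are then disjoint, and the left side equals
\[
(P_l-R)u_+^r+T_l\big((T_l^{-1}P_l-K)U_+^r\big).
\]
Both terms tend to $0$ by dominated convergence.

Taking $r=p$ in \eqref{eq:split} gives
\begin{equation}\label{eq:error}
F_{P_l}(W_l)=F_R(u)+T_lF_K(U)+o(1)=o(1)\quad\text{in }E.
\end{equation}

\medskip\noindent\textbf{Step 2} (The linearization factors). Write $F_R'(u)=I-A$ and $F_K'(U)=I-B$. The operators $A$ and $B$ are compact. Taking $r=p-1$ in \eqref{eq:split} and using Lemma \ref{lem:F}(i), we get
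\[
D_l:=F_{P_l}'(W_l)=I-A-T_lBT_l^{-1}+o(1)
\]
in operator norm.

For each $\phi\in E$ we have $T_l\phi\rightharpoonup0$, as one checks first for $\phi\in C_c^\infty$. Since $A$ is compact, $AT_l\phi\to0$. The operators $AT_l$ are uniformly bounded, so this convergence is uniform on compact sets. As $B$ is compact, it follows that $\|AT_lB\|\to0$. Therefore
\[
D_l=(I-A)\,T_l\,(I-B)\,T_l^{-1}+o(1).
\]
Both $I-A$ and $I-B$ are invertible, and $T_l$ is an isometry. Hence for large $l$, the operator $D_l$ is invertible and $\|D_l^{-1}\|\le M$, with $M$ independent of $l$.

\medskip\noindent\textbf{Step 3} (Contraction). By Lemma \ref{lem:F}(iii) there is $r_0>0$, independent of $l$, such that $\|F_{P_l}'(W_l+\phi)-D_l\|\le1/(2M)$ whenever $\|\phi\|\le r_0$. On this ball, the map
\[
\Phi_l(\phi)=\phi-D_l^{-1}F_{P_l}(W_l+\phi)
\]
satisfies $\|\Phi_l'\|\le1/2$. Moreover $\Phi_l(0)\to0$ by \eqref{eq:error}. So for large $l$ it is a contraction of the ball into itself, and its fixed point $\phi_l$ satisfies $\|\phi_l\|\le2\|\Phi_l(0)\|\to0$. Then $u_l=W_l+\phi_l$ is a zero of $F_{P_l}$, and $F_{P_l}'(u_l)=D_l(I-\Phi_l'(\phi_l))$ is invertible.
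\end{proof}

\subsection{Concluding arguments}

All the main results follow from the next proposition.

\begin{prop}\label{prop:main}
Let $\bar R$, $q_0$ and $\eps$ be as in Theorem \ref{thm:1}. There are functions $\bar R_N$, $N\in\mathbb{N}\cup\{\infty\}$, with the following properties.
\begin{itemize}
\item[(a)] $\bar R_N-\bar R$ belongs to $C_c^0(B(q_0,\eps))$, has supremum norm less than $\eps$, and is smooth if $N<\infty$.
\item[(b)] For each $\eta>0$ there is an integer $j_0\ge1$, independent of $N$, such that every finite nonempty set $J$ of integers in $[j_0,N]$ gives a positive solution of \eqref{eq:sphere} with curvature $\bar R_N$, having $\#J$ bumps with accuracy $\eta$. Different sets $J$ give different solutions.
\end{itemize}
\end{prop}

\begin{proof}
Put $R_0=\bar R\circ\cC$, $\rho=\bar R(q_0)$, $\alpha=\rho^{-n/2}$ and $\eps_j=2^{-j}\eps$. The function $R_0$ is continuous outside a compact set and tends to $\rho$ at infinity. Fix $\bar\chi\in C_c^\infty(B(q_0,\eps))$ with $0\le\bar\chi\le1$ and $\bar\chi=1$ near $q_0$, and put $\chi=\bar\chi\circ\cC$.

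For each $j\ge1$, choose $\lam_j\ge j$ so large that
\begin{equation}\label{eq:tail}
\alpha\|w_{0,\lam_j}\|_{L^{p+1}(\Hn\setminus B_1(0))}<\eps_j.
\end{equation}
Proposition \ref{prop:model} provides $h_j\in\mathcal{A}$ and a nondegenerate zero $U_j$ of $F_{\rho+h_j}$ with
\begin{equation}\label{eq:seeds}
\|h_j\|_\infty<\eps_j,\qquad\|U_j-\alpha w_{0,\lam_j}\|<\eps_j.
\end{equation}
For points $a_j$ to be chosen, define
\[
R_N=R_0+\chi\sum_{j=1}^NT_{a_j}h_j,\qquad N\in\mathbb{N}\cup\{\infty\}.
\]
Each $T_{a_j}h_j$ lies in $\mathcal{A}$, and $\sum_j\|h_j\|_\infty<\eps$. Hence $R_N=\bar R_N\circ\cC$ for functions $\bar R_N$ satisfying (a). Moreover $R_N(\xi)\to\rho$ as $|\xi|\to\infty$, uniformly in $N$.

\medskip\noindent\textbf{Step 1} (Choice of the points). By induction on $N$, we choose $a_N$ and, for every $J\subset\{1,\dots,N\}$, a nondegenerate zero $u_J^N$ of $F_{R_N}$. We require that $u_\emptyset^N=0$ and that, for $J\subset\{1,\dots,N-1\}$,
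\begin{equation}\label{eq:step}
\|u_J^N-u_J^{N-1}\|<\eps_N,\qquad
\|u_{J\cup\{N\}}^N-u_J^{N-1}-T_{a_N}U_N\|<\eps_N.
\end{equation}
Start with $u_\emptyset^0=0$, and suppose that stage $N-1$ is complete. Take any sequence with $|b_l|\to\infty$, and let $P_l=R_{N-1}+\chi T_{b_l}h_N$. At infinity $h_N\to0$, $\chi\to1$ and $R_{N-1}\to\rho$. Hence, pointwise,
\[
P_l\to R_{N-1},\qquad T_{b_l}^{-1}P_l\to\rho+h_N.
\]
Apply Proposition \ref{prop:glue} to the finitely many pairs $(u,U)=(u_J^{N-1},0)$ and $(u,U)=(u_J^{N-1},U_N)$. For the pair $(0,0)$, keep the zero $0$. Setting $a_N=b_l$ with $l$ large gives \eqref{eq:step}. We also take $l$ so large that $|a_N|\ge N$ and that $B_1(a_N)$ is at distance at least $1$ from each $B_1(a_j)$, $j<N$.

\medskip\noindent\textbf{Step 2} (The case $N=\infty$). For a fixed finite set $J$, the sequence $u_J^N$ is Cauchy in $E$ by the first inequality in \eqref{eq:step}. Since $R_N\to R_\infty$ uniformly, its limit $u_J^\infty$ is a zero of $F_{R_\infty}$.

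\medskip\noindent\textbf{Step 3} (Shape of the solutions). Let $N\le\infty$, and let $J$ be a finite set of integers in $[j_0,N]$. Sum \eqref{eq:step} over the stages from $j_0$ to $N$, starting from $u_\emptyset^{j_0-1}=0$. Using \eqref{eq:seeds} and $\sum_{j\ge j_0}\eps_j=2\eps_{j_0}$, we find
\begin{equation}\label{eq:shape}
\Big\|u_J^N-\alpha\sum_{j\in J}w_{a_j,\lam_j}\Big\|\le4\eps_{j_0}.
\end{equation}
By (F1) and \eqref{eq:tail}, it follows that
\[
\Big\|u_J^N-\alpha\sum_{j\in J}\mathbf{1}_{B_1(a_j)}w_{a_j,\lam_j}\Big\|_{p+1}\le C(n)\eps_{j_0}.
\]
The balls are disjoint, and each term $\alpha\mathbf{1}_{B_1(a_j)}w_{a_j,\lam_j}$ has $L^{p+1}$ norm at least $\alpha\|w\|_{p+1}-\eps_{j_0}$. So if $j_0$ is large, different sets $J$ give different functions $u_J^N$. In particular $u_J^N\ne0$ when $J\neq\emptyset$, and Lemma \ref{lem:pos} turns $u_J^N$ into a positive solution of \eqref{eq:sphere} with curvature $\bar R_N$.

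Finally, enlarge $j_0$ so that $4\eps_{j_0}<\eta$ and $j_0>\eta^{-1}$. Recall that $|a_j|\to\infty$ and that $R_N\to\rho$ at infinity uniformly in $N$. We may thus also assume, for all $j\ge j_0$ and all $N$, that $R_N$ is continuous and positive on $B_1(a_j)$ and that $|\alpha-R_N(a_j)^{-n/2}|<\eta$. Together with \eqref{eq:shape}, these are the conditions of Definition \ref{def:bumps}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Proposition \ref{prop:main} with $\eta=\eps$ and $N=j_0+k+m-1$, and put $\bar R_{\eps,k,m}=\bar R_N$. For $1\le s\le m$, the set $\{j_0,\dots,N\}$ has $\binom{k+m}{s}\ge k$ subsets with $s$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Approximate the given function uniformly by a smooth $\bar R$ that is positive somewhere, and apply Theorem \ref{thm:1} with $\eps$ small. The function $\bar R_{\eps,k,m}$ is smooth, so the solutions are smooth by (F4).
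\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $\bar R_\eps=\bar R_\infty$. For every $j_0$ and every $s\ge1$, there are infinitely many sets of $s$ integers in $[j_0,\infty)$.
\end{proof}

\end{document}
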